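\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem, xspace}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand*{\bits}{\{0,1\}}
\newcommand*{\cart}{\mathbin\square}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\aczero}{$\mathrm{AC}^0$\xspace}
\newcommand*{\sub}{\text{$G$-$\mathsf{SUB}$}}
\newcommand*{\tw}{\mathit{tw}}
\newcommand*{\ac}{\mathit{ac}}
\newcommand*{\cov}{\mathcal Q}
\newcommand*{\copies}{\mathcal C}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dep}{Dep}

\title{The Limits of Beating Treewidth for Subgraph Isomorphism}
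\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed pattern graph $G$, the colored subgraph isomorphism problem $\sub$ has \aczero circuits of size $O(n^{\tw(G)+1})$. Li, Razborov and Rossman (2017) gave an average-case lower bound of $n^{\kappa(G)-o(1)}$ for a parameter $\kappa(G) \ge \Omega(\tw(G)/\log\tw(G))$. Rosenthal (2019) matched this bound with average-case circuits of size $n^{\kappa(G)+O(1)}$, and showed that $\kappa(G)$ is only $\Theta(\tw(G)/\sqrt{\log\tw(G)})$ when $G$ is a hypercube. It remained open how far $\kappa$ can fall below treewidth, and whether the savings on hypercubes carry over to the worst case.

We settle both questions. First, $\kappa(G)$ is $\Omega(\tw(G)/\sqrt{\log\tw(G)})$ for every graph $G$. Hence Rosenthal's separation is the largest possible, and the general \aczero lower bound for $\sub$ improves to $n^{\Omega(\tw(G)/\sqrt{\log\tw(G)})}$. Second, the worst-case \aczero complexity of $\sub$ is $n^{\Theta(\tw(G))}$ for hypercubes, and more generally for all Cayley graphs of abelian groups and all Cartesian products of bounded-degree graphs. Together these results show that the largest ratio between the worst-case and average-case exponents, over patterns of treewidth at most $k$, is $\Theta(\sqrt{\log k})$.
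\end{abstract}

\section{Introduction}\label{intro}

Fix a graph $G$, called the pattern. An instance of the colored subgraph isomorphism problem $\sub$ is a graph with $n$ vertices of each color $v \in V(G)$. The task is to decide whether one vertex of each color can be selected so that every edge of $G$ is present between the corresponding selected vertices. Dynamic programming over a tree decomposition solves $\sub$ in time $O(n^{\tw(G)+1})$~\cite{AYZ95}, and the same bound is achieved by \aczero circuits whose depth depends on $G$~\cite{Ama10}.

Marx~\cite{Mar10} conjectured that the exponent cannot be lowered to $o(\tw(G))$ on any class of patterns of unbounded treewidth. He proved this up to a factor of $\log\tw(G)$ under the Exponential Time Hypothesis. Refutations of that hypothesis have recently been announced (see \cite{Chu26} for an account), which adds to the interest of unconditional results. Let $\ac(G)$ be the infimum of all $c$ such that $\sub$ has \aczero circuits of size $O(n^c)$ in the worst case. The \aczero form of Marx's conjecture, studied by Li, Razborov and Rossman~\cite{LRR17}, is the following:

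\begin{cnj}\label{conj}
$\ac(G)$ is $\Omega(\tw(G))$.
\end{cnj}

Building on work of Rossman~\cite{Ros08} and Amano~\cite{Ama10}, Li et al.\ introduced a family of random inputs for $\sub$, and a parameter $\kappa(G)$ that measures the hardest distribution in this family (see Section~\ref{kappa-def}). They proved that
\begin{equation}\label{lrr}
\ac(G) \ge \kappa(G) \ge \Omega(\tw(G)/\log\tw(G)),
\end{equation}
and asked whether $\kappa(G)$ is $\Theta(\tw(G))$. Rosenthal~\cite{Ros19} showed that $\kappa(G)$ is the average-case exponent up to an additive constant. He also answered the question in the negative, using the Hamming graph $K_q^d$, whose treewidth is $\Theta(q^d/\sqrt d)$~\cite{CK06}:

\begin{thm}[\cite{Ros19}]\label{rosenthal}
$\kappa(K_q^d)$ is $\Theta(q^d/d)$. In particular, if $G$ is a hypercube then $\kappa(G)$ is $\Theta\big(\tw(G)/\sqrt{\log\tw(G)}\big)$.
\end{thm}

So the largest possible ratio of $\tw(G)$ to $\kappa(G)$ lies somewhere between $\sqrt{\log\tw(G)}$ and $\log\tw(G)$. To our knowledge neither end of this range has moved since. Later work on $\sub$ in \aczero concerns formulas~\cite{KR20}, patterns of growing size~\cite{Chu26}, and reductions to other problems~\cite{Lin26}. Our first result closes the range:

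\begin{thm}\label{main-kappa}
$\kappa(G)$ is $\Omega\big(\tw(G)/\sqrt{\log\tw(G)}\big)$ for every graph $G$.
\end{thm}

By \eqref{lrr}, \aczero circuits for $\sub$ therefore need size $n^{\Omega(\tw(G)/\sqrt{\log\tw(G)})}$ for every pattern, even in the average case. Li et al.\ build their hard distribution from a multicommodity flow, which costs a logarithmic factor. We obtain ours from the minimax theorem, and analyze it using the structure theorem of Arora, Rao and Vazirani~\cite{ARV09} and the rounding for vertex separators of Feige, Hajiaghayi and Lee~\cite{FHL08}.

Theorem~\ref{rosenthal} shows that no further progress on Conjecture~\ref{conj} for general patterns can come from $\kappa$. It also makes hypercubes a natural candidate counterexample: Rosenthal left open the possibility that his upper bound of $n^{\kappa(G)+O(1)}$ holds in the worst case. We prove that it does not.

\begin{thm}\label{main-worst}
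If $G$ is a Cayley graph of a finite abelian group then $\ac(G)$ is $\Theta(\tw(G))$, with absolute constants. In particular, $\ac(K_q^d)$ is $\Theta(q^d/\sqrt d)$.
\end{thm}

The best previous lower bound on $\ac(K_q^d)$ that we know of is the $\Omega(q^d/d)$ of Theorem~\ref{rosenthal}. Theorem~\ref{main-worst} is a case of a bound for arbitrary patterns, in terms of a parameter $\gamma(G) \in (0,1]$ that measures how evenly $G$ can be covered by images of hypercubes (see Section~\ref{sec-gamma}):

\begin{thm}\label{main-gamma}
$\ac(G) \ge \gamma(G)(\tw(G)+1)/24$ for every graph $G$.
\end{thm}

We show that $\gamma(G) \ge 1/4$ for Cayley graphs of abelian groups, and for all other Schreier graphs whose generating set is closed under conjugation, such as Johnson graphs. Moreover, lower bounds on $\gamma$ are preserved by Cartesian products. It follows that Conjecture~\ref{conj} holds for products of any number of graphs of bounded degree, for example grids of every dimension.

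The hard inputs in Theorem~\ref{main-gamma} are not those of Li et al. They are random induced subgraphs of one fixed graph $Y$, in which the copies of $G$ are solutions to a linear system $y = Ax$. Here $A$ is a weighted form of the signed hypercube matrix from Huang's proof of the Sensitivity Conjecture~\cite{Hua19}. A single equation of this system involves a vertex together with all of its neighbors, whereas an edge of $Y$ can only constrain two vertices. We get around this with a convexity argument in the style of Behrend~\cite{Beh46}, which applies because $A^2$ is diagonal.

The two lower bounds combine to determine how much easier the average case can be than the worst case:

\begin{cor}\label{gap}
Over all graphs $G$ with $2 \le \tw(G) \le k$, the suprema of $\tw(G)/\kappa(G)$ and of $\ac(G)/\kappa(G)$ are both $\Theta(\sqrt{\log k})$.
\end{cor}
\begin{proof}
The upper bounds follow from Theorem~\ref{main-kappa} and $\ac(G) \le \tw(G)+1$. For the lower bounds, apply Theorems~\ref{rosenthal} and~\ref{main-worst} to the largest hypercube of treewidth at most $k$, whose dimension is $\Theta(\log k)$.
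\end{proof}

We do not prove Conjecture~\ref{conj} in full. For general patterns a factor of $\sqrt{\log\tw(G)}$ remains between the upper and lower bounds on $\ac(G)$.

Section~\ref{prelim} fixes notation and collects the facts about treewidth that both proofs use. Section~\ref{sec-kappa} defines $\kappa(G)$ and proves Theorem~\ref{main-kappa}. Section~\ref{sec-gamma} defines $\gamma(G)$, bounds it for the graphs mentioned above, and constructs the matrix $A$. Section~\ref{sec-ac} proves Theorems~\ref{main-worst} and~\ref{main-gamma}, and does not depend on Section~\ref{sec-kappa}.

\section{Preliminaries}\label{prelim}

Logarithms are base 2, and $[n] = \{1,\dotsc,n\}$. Random variables are set in boldface. In statements about graph parameters, the constants hidden by asymptotic notation are absolute. In statements about $n \to \infty$, they may depend on $G$ and on any other object that has been fixed. We write \emph{a.a.s.}\ for ``with probability $1-o(1)$''.

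An \aczero circuit has constant depth and consists of input gates, $\mathsf{NOT}$ gates, and $\mathsf{AND}$ and $\mathsf{OR}$ gates of unbounded fan-in. Its size is the number of gates of all kinds, so the number of wires is at most the square of the size.

\subsection{Graphs}

Graphs are finite and simple. Throughout the paper, including Section~\ref{intro}, the pattern $G$ has no isolated vertices and has treewidth at least 2. An input to $\sub$ is a graph $X$ on $V(G) \times [n]$, given by one bit for each pair $\{(u,i),(v,j)\}$ with $uv \in E(G)$. A \emph{copy} of $G$ in $X$ is a tuple $c \in [n]^{V(G)}$ such that $(u,c_u)$ and $(v,c_v)$ are adjacent for all $uv \in E(G)$. Thus $\sub(X) = 1$ if and only if $X$ contains a copy of $G$. For $S \subseteq V(G)$, the restriction of $c$ to $S$ is written $c_S$.

The Cartesian product $G_1 \cart G_2$ has vertex set $V(G_1) \times V(G_2)$, and two pairs are adjacent if they are equal in one coordinate and adjacent in the other. The Hamming graph $K_q^d$ is the product of $d$ copies of the clique $K_q$; it is a Cayley graph of $\mathbb Z_q^d$. The hypercube $Q_d$ is $K_2^d$, with vertex set $\bits^d$. An edge of $Q_d$ has \emph{direction} $i$ if its endpoints differ in coordinate $i$. We count a single vertex as the hypercube $Q_0$.

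For a set $S$ of vertices in a graph $H$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. Let $\tau_H(S)$ be the least number of vertices that cover all edges in $\partial S$. By K\H{o}nig's theorem, $\tau_H(S)$ is also the size of a largest matching in $\partial S$.

\subsection{Treewidth and Balanced Sets}\label{balanced}

We use treewidth only through its dual characterization. A \emph{bramble} in $G$ is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a vertex set that intersects all of its members.

\begin{fact}[\cite{ST93}]\label{bramble}
The largest order of a bramble in $G$ is $\tw(G)+1$.
\end{fact}

From now on let $k = \tw(G)+1 \ge 3$. The next lemma is due to Reed~\cite{Ree97}; we include the short proof.

\begin{lem}\label{linked}
There is a set $W \subseteq V(G)$ of size $k$ such that $\tau_G(S) \ge \min(|W \cap S|, |W - S|)$ for all $S \subseteq V(G)$.
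\end{lem}
\begin{proof}
Take a bramble of order $k$, and let $W$ be a set of $k$ vertices that intersects all of its members. Suppose that $Z$ covers $\partial S$. A member that avoids $Z$ is connected, so it lies inside $S$ or inside $V(G)-S$. Any two such members intersect or are joined by an edge that avoids $Z$, so they all lie on the same side. By symmetry assume that this side is $V(G) - S$. Then $Z \cup (W-S)$ intersects every member, so $|Z| + |W-S| \ge k$. That is, $|Z| \ge |W \cap S|$.
\end{proof}

Fix such a set $W$, and call $S \subseteq V(G)$ \emph{balanced} if $k/3 \le |W \cap S| \le 2k/3$. By Lemma~\ref{linked}, every balanced set satisfies $\tau_G(S) \ge k/3$. Both of our lower bounds rest on the fact that balanced sets are unavoidable:

\begin{lem}\label{bottleneck}
Let $S_1, \dotsc, S_r$ be subsets of $V(G)$ with $S_r = V(G)$. Suppose that each $S_i$ either has at most two elements or is contained in the union of two earlier sets. Then some $S_i$ is balanced.
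\end{lem}
\begin{proof}
Take the first $S_i$ with $|W \cap S_i| \ge k/3$. If $|S_i| \le 2$ then $|W \cap S_i| \le 2k/3$ because $k \ge 3$. Otherwise $S_i$ is covered by two sets that each contain fewer than $k/3$ elements of $W$.
\end{proof}

\section{The Parameter \texorpdfstring{$\kappa(G)$}{kappa(G)} and Proof that \texorpdfstring{$\kappa(G)$}{kappa(G)} is \texorpdfstring{$\Omega(\tw(G)/\sqrt{\log \tw(G)})$}{Omega(tw/sqrt(log tw))}}\label{sec-kappa}

\subsection{Threshold Weightings and Union Sequences}\label{kappa-def}

The following definitions are from \cite{LRR17}, in the notation of \cite{Ros19}.

\begin{dfn}
Given $\alpha : V(G) \to [0,1]$ and $\beta : E(G) \to [0,2]$, for each subgraph $H \subseteq G$ let
\begin{equation*}
\Delta(H) = \sum_{v \in V(H)} \alpha(v) - \sum_{e \in E(H)} \beta(e).
\end{equation*}
We call $\Delta$ a \emph{threshold weighting} if it is nonnegative on all subgraphs and $\Delta(G) = 0$. A \emph{union sequence} is a sequence of subgraphs ending with $G$, in which every term is a single edge or the union of two earlier terms. Let
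\begin{equation*}
\kappa(G) = \max_{\Delta}\ \min_{(H_1,\dotsc,H_r)}\ \max_{i}\ \Delta(H_i),
\end{equation*}
where $\Delta$ ranges over threshold weightings and $(H_1,\dotsc,H_r)$ over union sequences.
\end{dfn}

The random input associated with $\Delta$ has $n^{\alpha(v)}$ vertices of color $v$, and contains each possible edge between colors $u$ and $v$ independently with probability $n^{-\beta(uv)}$. For an optimal $\Delta$, the size of the smallest \aczero circuits that solve $\sub$ a.a.s.\ on this input is at least $n^{\kappa(G)-o(1)}$~\cite{LRR17} and at most $n^{\kappa(G)+O(1)}$, where the $O(1)$ is absolute~\cite{Ros19}.

\subsection{Weighting the Balanced Cuts}

We will construct $\Delta$ from a \emph{fractional matching}, meaning a function $w : E(G) \to \R_{\ge0}$ such that $\sum_{e \ni v} w(e) \le 1$ for every vertex $v$. Each balanced cut contains a matching of size $k/3$, but we need one fractional matching that is heavy on all of these cuts simultaneously.

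\begin{lem}\label{reweight}
There is a fractional matching $w$ such that $w(\partial S) \ge \Omega(k/\sqrt{\log k})$ for every balanced set $S$.
\end{lem}

Reweighting edges so that edge expansion approximates vertex expansion is a known idea~\cite{KLT22}. The closest result is due to Lau, Tung and Wang~\cite{LTW23}, who obtain a gap of $O(\sqrt{\log |V(G)|})$ for a semidefinite relaxation of this kind. We need the loss to depend on $k$ rather than on $|V(G)|$, so we apply the following theorem to the set $W$ alone.

\begin{fact}[{\cite[Theorem 1]{ARV09}}]\label{arv}
There is an absolute constant $a > 0$ with the following property. Let $(\xi_v)_{v \in W}$ be $k$ unit vectors whose squared Euclidean distances satisfy the triangle inequality, and suppose that $\sum_{\{u,v\} \subseteq W} \|\xi_u - \xi_v\|^2 \ge 8k^2/9$. Then there are sets $L, R \subseteq W$, each of size at least $ak$, such that $\|\xi_u - \xi_v\|^2 \ge a/\sqrt{\log k}$ for all $u \in L$ and $v \in R$.
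\end{fact}

\begin{proof}[Proof of Lemma~\ref{reweight}]
Let $\mu = \max_w \min_S w(\partial S)$, over fractional matchings $w$ and balanced sets $S$. By the minimax theorem there is a random balanced set $\mathbf S$ such that $\mu = \max_w \Ex[w(\partial \mathbf S)]$. For $u,v \in V(G)$ let $\rho(u,v)$ be the probability that $\mathbf S$ contains exactly one of $u$ and $v$ (with $\rho(v,v)=0$). Then $\rho$ is a pseudometric, and $\mu = \max_w \sum_{uv \in E(G)} w(uv)\rho(u,v)$. By linear programming duality there is a function $s : V(G) \to \R_{\ge0}$ such that
\begin{equation}\label{dual}
\sum_{v \in V(G)} s(v) = \mu
\qquad\text{and}\qquad
s(u) + s(v) \ge \rho(u,v) \quad \text{for all } uv \in E(G).
\end{equation}

For $v \in W$ let $\xi_v$ be the unit vector indexed by balanced sets $S$, whose entry at $S$ is $\sqrt{P(\mathbf S = S)}$ if $v \in S$ and $-\sqrt{P(\mathbf S = S)}$ otherwise. Then $\|\xi_u - \xi_v\|^2 = 4\rho(u,v)$, and since $\mathbf S$ is balanced,
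\begin{equation*}
\sum_{\{u,v\} \subseteq W} \|\xi_u - \xi_v\|^2 = 4\,\Ex\big[|W \cap \mathbf S| \cdot |W - \mathbf S|\big] \ge 8k^2/9.
\end{equation*}
Fact~\ref{arv} gives sets $L, R \subseteq W$ of size at least $ak$ such that $\rho(u,v) \ge \eta$ for all $u \in L$ and $v \in R$, where $\eta = a/(4\sqrt{\log k})$.

Now we round $s$ to a vertex separator, following \cite{FHL08}. For $v \in V(G)$ let $f(v) = \min_{u \in L} \rho(u,v)$, and for $\theta \in [0,\eta)$ let
\begin{equation*}
T_\theta = \{v \mid f(v) \le \theta\}, \qquad Z_\theta = \{v \mid |f(v) - \theta| \le 2s(v)\}.
\end{equation*}
We claim that $Z_\theta$ covers $\partial T_\theta$. If $uv \in E(G)$ and $f(u) \le \theta < f(v)$, then by the triangle inequality and \eqref{dual}, both $|f(u)-\theta|$ and $|f(v)-\theta|$ are at most
\begin{equation*}
f(v) - f(u) \le \rho(u,v) \le 2\max(s(u),s(v)).
\end{equation*}
So the endpoint with the larger value of $s$ is in $Z_\theta$, which proves the claim.

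The set $T_\theta$ contains $L$ and is disjoint from $R$, so Lemma~\ref{linked} implies that $|Z_\theta| \ge ak$ for all $\theta$. On the other hand, if $\boldsymbol\theta$ is uniform in $[0,\eta)$ then $P(v \in Z_{\boldsymbol\theta}) \le 4s(v)/\eta$ for every $v$. Therefore $ak \le \Ex[|Z_{\boldsymbol\theta}|] \le 4\mu/\eta$, which gives $\mu \ge a^2k/(16\sqrt{\log k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-kappa}]
Take $w$ from Lemma~\ref{reweight}, and let $\alpha(v) = \sum_{e \ni v} w(e) \in [0,1]$ and $\beta(e) = 2w(e) \in [0,2]$. For every $H \subseteq G$,
\begin{equation*}
\Delta(H) = \sum_{v \in V(H)}\ \sum_{e \ni v,\ e \notin E(H)} w(e) \ge w(\partial V(H)) \ge 0,
\end{equation*}
and the double sum is empty if $H = G$. So $\Delta$ is a threshold weighting. By Lemma~\ref{bottleneck}, every union sequence contains a graph $H$ whose vertex set is balanced, and for this graph $\Delta(H) \ge \Omega(k/\sqrt{\log k})$.
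\end{proof}

\section{The Parameter \texorpdfstring{$\gamma(G)$}{gamma(G)}}\label{sec-gamma}

\subsection{Cube Covers}

\begin{dfn}
A \emph{cube cover} of $G$ with \emph{multiplicity} $t \ge 1$ and \emph{quality} $\gamma$ consists of a disjoint union $\cov$ of hypercubes, of arbitrary dimensions, and a map $\pi : V(\cov) \to V(G)$ such that:
\begin{enumerate}[label=(\roman*)]
\item every \emph{fiber} $\pi^{-1}(v)$ has exactly $t$ elements;
\item adjacent vertices of $\cov$ are mapped to adjacent or equal vertices of $G$;
\item for every $uv \in E(G)$, there is a matching in $\cov$ of size at least $\gamma t$ between $\pi^{-1}(u)$ and $\pi^{-1}(v)$.
\end{enumerate}
Let $\gamma(G)$ be the supremum of the qualities of the cube covers of $G$.
\end{dfn}

For example, the identity map shows that $\gamma(Q_d) = 1$. A reader who is interested only in hypercubes can take $\cov = G$ and $t = \gamma = 1$ from here on, and skip the next lemma.

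Let a finite group $\Gamma$ act on a finite set $V$ from the right, and let $\Sigma \subseteq \Gamma$ be closed under inverses and under conjugation. We call the graph on $V$ with edges $\{v, v\sigma\}$, for $\sigma \in \Sigma$ and $v\sigma \neq v$, a \emph{normal Schreier graph}. Every Cayley graph of an abelian group has this form. So does every Johnson graph, with $\Sigma$ the set of transpositions in a symmetric group.

\begin{lem}\label{examples}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $G$ has maximum degree $D$ then $\gamma(G) \ge 1/D$.
\item $\gamma(G_1 \cart G_2) \ge \min(\gamma(G_1), \gamma(G_2))$ for all graphs $G_1, G_2$.
\item If $G$ is a normal Schreier graph then $\gamma(G) \ge 1/4$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a copy of $Q_1$ for each edge of $G$, and add isolated vertices until every fiber has $D$ elements.

(ii) Given covers $(\cov_1,\pi_1)$ and $(\cov_2,\pi_2)$ with multiplicities $t_1$ and $t_2$, take $\cov_1 \cart \cov_2$ with the map $\pi_1 \times \pi_2$. Its components are hypercubes and its fibers have size $t_1t_2$. A matching between two fibers of $\cov_1$ gives rise to $t_2$ disjoint copies of itself between the corresponding fibers of the product, and likewise with the two factors exchanged.

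(iii) Let $d = |\Sigma|$. Let $\cov$ consist of one copy of $Q_d$ for each $v \in V$ and each $g = (g_1,\dotsc,g_d) \in \Sigma^d$, and for $\epsilon \in \bits^d$ let
\begin{equation*}
\pi(v,g,\epsilon) = v\, g_1^{\epsilon_1} \dotsm g_d^{\epsilon_d}.
\end{equation*}
Each fiber contains exactly one vertex for every pair $(g,\epsilon)$, so $t = (2d)^d$. Flipping $\epsilon_i$ multiplies $\pi(v,g,\epsilon)$ on the right by
\begin{equation*}
\sigma_i = h_i^{-1} g_i^{1-2\epsilon_i} h_i, \qquad\text{where } h_i = g_{i+1}^{\epsilon_{i+1}} \dotsm g_d^{\epsilon_d}.
\end{equation*}
Since $\sigma_i \in \Sigma$, edges of $\cov$ are mapped to edges or single vertices. Call $\sigma_i$ the \emph{label} of this edge at the endpoint $(v,g,\epsilon)$; its label at the other endpoint is $\sigma_i^{-1}$.

If $g$ is uniform, then conditioned on $\epsilon$ and $g_{i+1},\dotsc,g_d$, the label $\sigma_i$ is uniform in $\Sigma$ and the labels $\sigma_{i+1},\dotsc,\sigma_d$ are fixed. Hence the $d$ labels at a uniform random vertex of any fiber are independent and uniform in $\Sigma$.

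Fix an edge $\{u,u\sigma\}$ of $G$. Let $F$ be the set of edges of $\cov$ that have label $\sigma$ at an endpoint in $\pi^{-1}(u)$. These are exactly the edges that have label $\sigma^{-1}$ at an endpoint in $\pi^{-1}(u\sigma)$. In each of these two fibers, the $F$-degree of a uniform random vertex is binomial with parameters $d$ and $1/d$, so it has mean 1 and second moment at most 2. Thus $|F| = t$, and the squares of the $F$-degrees sum to at most $4t$. If $Z$ is a vertex cover of $F$ then by Cauchy--Schwarz,
\begin{equation*}
t \le \sum_{z \in Z} \deg_F(z) \le \sqrt{4t|Z|}.
\end{equation*}
So $|Z| \ge t/4$, and by K\H{o}nig's theorem $F$ contains a matching of size at least $t/4$.
\end{proof}

\subsection{A Matrix with Large Rank Across Every Cut}

If $A$ is a matrix indexed by $V(\cov)$ and $U \subseteq V(\cov)$, let $A[U,\overline U]$ be the submatrix with rows in $U$ and columns outside $U$.

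\begin{lem}\label{matrix}
Let $\cov$ be a disjoint union of hypercubes. There is a symmetric integer matrix $A$, indexed by $V(\cov)$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A_{ij} = 0$ unless $ij \in E(\cov)$;
\item $A^2$ is diagonal;
\item $\rank A[U,\overline U] \ge \tau_\cov(U)/2$ for all $U \subseteq V(\cov)$.
\end{enumerate}
\end{lem}

Huang~\cite{Hua19} constructed a matrix with properties (i) and (ii). We obtain (iii) by giving each direction a generic weight. (For a related use of matchings to bound the rank of cuts in Cartesian products, see \cite{CGLM26}.)

\begin{proof}
We take $A$ to be block diagonal. Both sides of (iii) are then additive over the components of $\cov$, so we may assume that $\cov = Q_d$. If $d = 0$ let $A = 0$. Otherwise, for $i \in [d]$ let $B_i$ be the matrix whose $(\epsilon,\epsilon')$ entry is $(-1)^{\epsilon_1 + \dotsb + \epsilon_{i-1}}$ if $\epsilon\epsilon'$ is an edge of direction $i$, and is 0 otherwise. Each $B_i$ is symmetric and squares to the identity. If $i < j$ then flipping coordinate $i$ changes the sign used by $B_j$, while flipping coordinate $j$ does not change the sign used by $B_i$, so $B_iB_j = -B_jB_i$. Therefore, for any integers $a_1,\dotsc,a_d$, the matrix $A = \sum_i a_iB_i$ satisfies (i) and $A^2 = (\sum_i a_i^2) I$.

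Fix $U$, and regard the $a_i$ as indeterminates. For $i = 1,\dotsc,d$ in turn, let $M_i$ be the set of all edges of direction $i$ in $\partial U$ that are vertex-disjoint from $M_1 \cup \dotsb \cup M_{i-1}$. Edges of the same direction are disjoint, so $M = \bigcup_i M_i$ is a matching. It is maximal in $\partial U$, so its vertex set $V(M)$ covers $\partial U$, and $|M| \ge \tau_\cov(U)/2$.

Consider the determinant of the $|M| \times |M|$ submatrix of $A$ with rows $V(M) \cap U$ and columns $V(M) - U$. Its nonzero terms correspond to the perfect matchings $M' \subseteq \partial U$ of $V(M)$. The term of $M'$ is $\pm\prod_i a_i^{|M'_i|}$, where $M'_i$ is the set of edges of direction $i$ in $M'$. Suppose that $|M'_i| = |M_i|$ for all $i$. If $M'_j = M_j$ for all $j < i$, then $M'_i \subseteq M_i$ by the definition of $M_i$, and hence $M'_i = M_i$. By induction $M' = M$. So the monomial $\prod_i a_i^{|M_i|}$ has coefficient $\pm1$, and the determinant is a nonzero polynomial.

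There are finitely many sets $U$, so we can choose integers $a_1,\dotsc,a_d$ at which none of these polynomials vanishes.
\end{proof}

\begin{cor}\label{balanced-rank}
Let $(\cov,\pi)$ be a cube cover of $G$ with multiplicity $t$ and quality $\gamma$, and let $A$ be as in Lemma~\ref{matrix}. If $S \subseteq V(G)$ is balanced and $U = \pi^{-1}(S)$, then $\rank A[U,\overline U] \ge \gamma tk/6$.
\end{cor}
\begin{proof}
By Lemma~\ref{linked} there is a matching of size at least $k/3$ in $\partial S$. Replacing each of its edges by a matching between the two corresponding fibers gives a matching of size at least $\gamma tk/3$ in $\partial U$. Now apply Lemma~\ref{matrix}(iii).
\end{proof}

\section{\texorpdfstring{\aczero}{AC0} Lower Bound}\label{sec-ac}

In this section we fix $G$, a cube cover $(\cov,\pi)$ with multiplicity $t$ and quality $\gamma > 0$, and a matrix $A$ as in Lemma~\ref{matrix}. Let $N = |V(G)|$ and $\lambda = \gamma k/12$. We prove the following:

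\begin{thm}\label{wires}
Any family of \aczero circuits that solves $\sub$ has at least $n^{\lambda - o(1)}$ wires for infinitely many $n$.
\end{thm}

Such circuits have size at least $n^{\lambda/2-o(1)}$, so taking the supremum over cube covers gives Theorem~\ref{main-gamma}. Theorem~\ref{main-worst} then follows from Lemma~\ref{examples}(iii) and the upper bound $\ac(G) \le \tw(G)+1$. By the same lemma, $\ac(G) \ge k/(24\max(D,4))$ whenever $G$ is a Cartesian product in which each factor is a normal Schreier graph or has maximum degree at most $D$.

The proof has two parts. In Section~\ref{host} we construct a graph $Y$ with about $n^{N/2}$ copies of $G$, such that the restriction of a random copy to any balanced set $S$ is spread over at least $n^{|S|/2+\lambda-o(1)}$ values. In Section~\ref{circuit} we keep each vertex of $Y$ with probability slightly below $n^{-1/2}$. This destroys all copies of $G$, but is expected to leave about $n^\lambda$ or more partial copies on each balanced set. We then plant one copy, and show that a single gate is unlikely to pick out the planted partial copy from among the others.

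\subsection{The Host Graph}\label{host}

\begin{lem}\label{host-lemma}
For infinitely many $n$ there is a graph $Y$ on $V(G) \times [n]$ whose set $\copies$ of copies of $G$ has the following properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\copies| \ge n^{N/2-o(1)}$.
\item For all $S \subseteq V(G)$ and $b \in [n]^S$, at most $n^{(N-|S|)/2}$ copies $c \in \copies$ satisfy $c_S = b$.
\item If $S$ is balanced, then the bound in \textnormal{(ii)} improves to $n^{(N-|S|)/2-\lambda}$.
\end{enumerate}
\end{lem}

The idea of enforcing linear equations by fixing Euclidean norms goes back to Behrend~\cite{Beh46} and to Ruzsa and Szemer\'edi~\cite{RS78}. Abboud, Lewi and Williams~\cite{ALW14} similarly expand a square into pairwise terms in order to reduce $k$-SUM to $k$-clique. In general such an expansion involves every pair of variables that share an equation. In our case the terms for non-adjacent pairs cancel.

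\begin{proof}
Let $m$ be a large integer, let $M = 2^m$, and let $C = \max_i \sum_j |A_{ij}| \ge 1$. We consider pairs $(x,y)$ of integer matrices with $m$ columns and with rows $x_i, y_i$ indexed by $i \in V(\cov)$. The entries of $x$ lie in $[M]$, and those of $y$ lie in $[-CM,CM]$. Note that $y = Ax$ is always in this range.

A vertex of $Y$ of color $v$ is an assignment to the rows $x_i$ and $y_i$ for all $i \in \pi^{-1}(v)$. So there are $n = (M(2CM+1))^{tm}$ vertices of each color, and choosing one vertex of each color is the same as choosing a pair $(x,y)$. Since $\log n = 2tm^2 + O(m)$, we have
\begin{equation}\label{scale}
n^{1/(2t)-o(1)} \le M^m \le n^{1/(2t)}.
\end{equation}

Let the \emph{profile} of $(x,y)$ be the list of the inner products $\langle x_i,x_i\rangle$ and $\langle y_i,y_i\rangle$ for all $i$, and $\langle y_i,x_j\rangle$ for all $i,j$ with $A_{ij} \ne 0$. Because $A^{\mathsf T}A = A^2$ is diagonal, the squared Frobenius norm of $y - Ax$ is
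\begin{equation}\label{energy}
\|y - Ax\|^2 = \sum_i \langle y_i,y_i\rangle - 2\sum_{i,j} A_{ij}\langle y_i,x_j\rangle + \sum_j (A^2)_{jj}\langle x_j,x_j\rangle,
\end{equation}
which depends only on the profile. A profile consists of $O(1)$ integers of absolute value at most $mC^2M^2$, so there are $2^{O(m)} = n^{o(1)}$ profiles. Let $\Pi$ be the most common profile among the $M^{mtN}$ pairs of the form $(x,Ax)$. By \eqref{energy}, \emph{every} pair with profile $\Pi$ satisfies $y = Ax$.

For $uv \in E(G)$, join a vertex of color $u$ to a vertex of color $v$ in $Y$ if and only if all entries of the profile that involve only rows in $\pi^{-1}(u) \cup \pi^{-1}(v)$ agree with $\Pi$. Each entry of the profile involves one fiber, or the fibers of two adjacent vertices, and $G$ has no isolated vertices. So each entry is checked along some edge of $G$, and $\copies$ is exactly the set of pairs with profile $\Pi$. By \eqref{scale}, $|\copies| \ge M^{mtN}n^{-o(1)} \ge n^{N/2-o(1)}$, which is (i).

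Now fix $S$ and $b$, and let $U = \pi^{-1}(S)$ and $r = \rank A[U,\overline U]$. The tuple $b$ specifies $x_U$ and $y_U$, the restrictions of $x$ and $y$ to the rows in $U$. A copy that extends $b$ is determined by $x_{\overline U}$, and satisfies
\begin{equation*}
A[U,\overline U]\, x_{\overline U} = y_U - A[U,U]\, x_U.
\end{equation*}
This confines each of the $m$ columns of $x_{\overline U}$ to an affine subspace of dimension $t(N-|S|) - r$ (or to the empty set). A point in an affine subspace of dimension $e$ is determined by some fixed $e$ of its coordinates, so such a subspace has at most $M^e$ points with all coordinates in $[M]$. By \eqref{scale}, the number of copies that extend $b$ is therefore at most
\begin{equation*}
M^{m(t(N-|S|)-r)} \le n^{(N-|S|)/2 - r/(2t)}.
\end{equation*}
This proves (ii). If $S$ is balanced then $r/(2t) \ge \lambda$ by Corollary~\ref{balanced-rank}, which proves (iii).
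\end{proof}

\subsection{Proof of Theorem~\ref{wires}}\label{circuit}

We adapt the planting argument of Rossman~\cite{Ros08} and Li et al.~\cite{LRR17} to the graph $Y$. Its only ingredient from circuit complexity is this standard consequence of the switching lemma:

\begin{fact}[\cite{Has86}]\label{switching}
Fix $D$ and $\delta > 0$, and let $g$ be computed by a circuit of depth $D$ and size $n^{O(1)}$. Independently for each variable, leave it free with probability $n^{-\delta}$ and otherwise set it to a uniform random bit. With probability $1-n^{-\omega(1)}$, the restricted function has a decision tree of depth at most $\delta\log n$, and so depends on at most $n^\delta$ variables.
\end{fact}

(Apply the switching lemma $D+1$ times, each time with free probability $n^{-\delta/(D+1)}$ and depth bound $\delta\log n$. Each application fails at a given gate with probability $(n^{-\Omega(1)})^{\Omega(\log n)}$.)

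Let $n$, $Y$ and $\copies$ be as in Lemma~\ref{host-lemma}. Introduce a boolean variable $z_{v,i}$ for each vertex $(v,i)$ of $Y$, and let
\begin{equation*}
f(z) = \bigvee_{c \in \copies}\ \bigwedge_{v \in V(G)} z_{v,c_v}.
\end{equation*}
That is, $f(z)$ is the value of $\sub$ on the graph consisting of those edges of $Y$ whose endpoints are both selected by $z$. We identify a tuple $b \in [n]^S$ with the set of variables $\{z_{v,b_v} \mid v \in S\}$.

Fix a small constant $\delta > 0$ and let $p = n^{-1/2-\delta}$. Let $\mathbf z$ have independent coordinates, each equal to 1 with probability $p$, and let $\mathbf c$ be uniform in $\copies$ and independent of $\mathbf z$. For $T \subseteq V(G)$, let $\mathbf z^T$ be obtained from $\mathbf z$ by setting $z_{v,\mathbf c_v}$ to 1 for all $v \in T$ and to 0 for all $v \notin T$. For a boolean function $g$ of the variables $z$, let
\begin{equation*}
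\Dep(g) = \big\{v \in V(G) \mid g(\mathbf z^{T \cup \{v\}}) \ne g(\mathbf z^{T - \{v\}}) \text{ for some } T \subseteq V(G)\big\}.
\end{equation*}
This is a random set, determined by $\mathbf z$ and $\mathbf c$.

\begin{lem}\label{output}
$\Dep(f) = V(G)$ a.a.s.
\end{lem}
\begin{proof}
We always have $f(\mathbf z^{V(G)}) = 1$, so it suffices to show that a.a.s.\ $f(\mathbf z^T) = 0$ for all $T \neq V(G)$. Suppose that a copy $c'$ witnesses $f(\mathbf z^T) = 1$ for such a $T$. Let $S$ be the set of vertices at which $c'$ agrees with $\mathbf c$. Then $S \subseteq T$, so $S \neq V(G)$, and $\mathbf z_{v,c'_v} = 1$ for all $v \notin S$. By Lemma~\ref{host-lemma}(ii) and a union bound, the probability that such a copy $c'$ exists is at most
\begin{equation*}
\sum_{S \subsetneq V(G)} n^{(N-|S|)/2}\, p^{N-|S|} \le 2^N n^{-\delta}. \qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{gate}
If $S$ is balanced and $g$ is computed by a circuit of fixed depth and size $n^{O(1)}$, then $P(\Dep(g) = S) \le n^{-\lambda + 3\delta N + o(1)}$, uniformly in $g$.
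\end{lem}
\begin{proof}
For $b \in [n]^S$, let $E_b$ be the event that $g$ depends on every variable in $b$ after all other variables are fixed according to $\mathbf z$. This event is determined by the coordinates of $\mathbf z$ outside $b$.

Suppose that $\Dep(g) = S$. Then $g(\mathbf z^T)$ depends only on $T \cap S$. We may therefore choose $T - S$ so that the variables $z_{v,\mathbf c_v}$ with $v \notin S$ keep their values from $\mathbf z$, and this shows that $E_{\mathbf c_S}$ occurs. Parts (i) and (iii) of Lemma~\ref{host-lemma} give $P(\mathbf c_S = b) \le n^{-|S|/2-\lambda+o(1)}$ for all $b$. Since $\mathbf c$ is independent of $\mathbf z$,
\begin{equation}\label{spread}
P(\Dep(g) = S) \le n^{-|S|/2-\lambda+o(1)} \sum_{b \in [n]^S} P(E_b).
\end{equation}

To bound the sum, we generate $\mathbf z$ in three stages, treating the variables independently. First set each variable to 0 with probability $1-2p$. Next, leave each remaining variable free with probability $n^{-\delta}$, and otherwise set it to a uniform random bit. Finally, set the free variables to uniform random bits. Let $\mathbf g$ be the restriction of $g$ after the second stage, and let $\mathbf J \le Nn$ be the number of variables on which $\mathbf g$ depends. Applying Fact~\ref{switching} for each outcome of the first stage gives, for large $n$,
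\begin{equation*}
\Ex[\mathbf J^{|S|}] \le n^{\delta|S|} + (Nn)^{|S|} n^{-\omega(1)} \le 2n^{\delta|S|}.
\end{equation*}

Let $F_b$ be the event that all variables in $b$ are free after the second stage. It has probability $(2pn^{-\delta})^{|S|} \ge n^{-(1/2+2\delta)|S|}$, and it is independent of $E_b$ because the two events concern disjoint sets of variables. If $E_b$ and $F_b$ both occur, then $\mathbf g$ depends on every variable in $b$. This is the case for at most $\mathbf J^{|S|}$ tuples $b$, so
\begin{equation*}
n^{-(1/2+2\delta)|S|} \sum_b P(E_b) \le \sum_b P(E_b \cap F_b) \le \Ex[\mathbf J^{|S|}] \le 2n^{\delta|S|}.
\end{equation*}
Thus $\sum_b P(E_b) \le 2n^{|S|/2+3\delta N}$, and the lemma follows from \eqref{spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wires}]
Consider a circuit for $\sub$ of fixed depth with $\ell$ wires, where $n$ is as in Lemma~\ref{host-lemma}. We may assume that $\ell \le n^\lambda$. Replace the input for the pair $\{(u,i),(v,j)\}$ by $z_{u,i} \wedge z_{v,j}$ if this pair is an edge of $Y$, and by 0 otherwise. After discarding unused gates, this gives a circuit for $f$ of fixed depth with $O(\ell)$ wires.

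Now replace each $\mathsf{AND}$ or $\mathsf{OR}$ gate by a chain of gates of fan-in two. The resulting circuit has $O(\ell)$ gates. Although it may be deep, each of its new gates computes the $\mathsf{AND}$ or $\mathsf{OR}$ of some of the inputs to one old gate. So Lemma~\ref{gate} applies to the function computed at every gate.

List the gates in topological order, ending with the output. If $g$ is a variable or a constant then $|\Dep(g)| \le 1$. If $g$ has inputs $g_1$ and $g_2$ (equal in the case of a $\mathsf{NOT}$ gate) then $\Dep(g) \subseteq \Dep(g_1) \cup \Dep(g_2)$. By Lemmas~\ref{bottleneck} and~\ref{output}, a.a.s.\ there is a gate $g$ such that $\Dep(g)$ is balanced. A union bound over gates and balanced sets, using Lemma~\ref{gate}, gives
\begin{equation*}
1 - o(1) \le O(\ell) \cdot 2^N \cdot n^{-\lambda+3\delta N+o(1)}.
\end{equation*}
Hence $\ell \ge n^{\lambda-3\delta N-o(1)}$, and $\delta > 0$ was arbitrary.
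\end{proof}

\begin{remark*}
The coordinate cuts of $Q_d$ show why this argument can exceed $\kappa$. A threshold weighting has total edge weight at most $2^d$, which the $d$ directions must share, so some direction receives at most $2^d/d$. By contrast, the matrix $A$ has rank $2^{d-1}$ across all $d$ coordinate cuts at once. The cancellation that makes $A^2$ diagonal takes place along 4-cycles, and we do not know of a substitute for it in patterns of large degree that have few short cycles. Random lifts of hypercubes are thus a natural next case of Conjecture~\ref{conj}.
\end{remark*}

\end{document}
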